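\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\1}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Var}{Var}

\title{Erd\H{o}s' $k$-Sperner theorem for random points of the unit cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_N$ consist of $N$ independent uniform points of $[0,1]^n$, ordered coordinatewise. We prove a law of large numbers for the largest $k$-Sperner subset of $X_N$, in every dimension and over the whole range of $k$. When $k=o(N^{1/n})$ this subset has $(w_n+o(1))kN^{1-1/n}$ points, and every nearly optimal set concentrates on the hypersurface
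\[
\left\{(x_1,\ldots,x_n)\in(0,1)^n:\ \sum_{i=1}^n\Phi^{-1}(x_i)=0\right\},
\]
where $\Phi$ is the standard normal distribution function. For $n\ge3$ this differs from the middle hyperplane, around which the optimal sets of the discrete and the continuous $k$-Sperner theorems lie. We also show that $X_N$ has $((\ell_n+o(1))N^{1-1/n})^N$ linear extensions, and that almost all of them sort the points approximately by $\sum_i\Phi^{-1}(x_i)$. Finally, we prove that $w_n\sim\sqrt{n/e}$ and $\ell_n\sim\sqrt n/e^2$. This closes the gaps in Brightwell's 1992 estimates for random $n$-dimensional orders.
\end{abstract}

\noindent\emph{Keywords}: antichains; $k$-Sperner families; random orders; linear extensions; limit shapes

\noindent\emph{MSC (2020)}: 05D05; 06A07; 60C05; 60D05

\section{Prologue, related work and main results}

We write $[n]=\{1,\ldots,n\}$, and $|Q|$ stands for the number of elements of a finite set $Q$. We order $\R^n$ coordinatewise, so that $x\le y$ means $x_i\le y_i$ for every $i\in[n]$, and $x<y$ means that moreover $x\neq y$. A set is a \emph{chain} if any two of its points are comparable, and an \emph{antichain} if no two are. It is \emph{$k$-Sperner} if it contains no chain of $k+1$ points. For a finite $Q\subset\R^n$, let $a_k(Q)$ be the largest size of a $k$-Sperner subset of $Q$. The number $a_1(Q)$ is the \emph{width} of $Q$.

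The subject starts with the following theorem, whose case $k=1$ is Sperner's theorem.

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{erdos}
For $k\in[n]$, the number $a_k(\{0,1\}^n)$ is the total size of the $k$ middle levels of $\{0,1\}^n$.
\end{theorem}

Building on work of Engel~\cite{Engel}, Mitsis, Pelekis and Vlas\'ak showed that the middle levels remain optimal in the solid cube.

\begin{theorem}[Mitsis, Pelekis and Vlas\'ak~\cite{MPV}]\label{mpv}
Let $\kappa\in(0,n]$. If a measurable set $A\subset[0,1]^n$ meets every chain in a set of $1$-dimensional Hausdorff measure at most $\kappa$, then its volume is at most that of the slab
\[
A_\kappa^\ast=\Big\{x\in[0,1]^n:\ \Big|\sum_{i=1}^n x_i-\frac n2\Big|\le\frac\kappa2\Big\}.
\]
\end{theorem}

This article concerns the same extremal problem for a typical finite subset of the cube. Fix $n\ge2$, and let $X_N$ be a set of $N$ independent uniform points of $[0,1]^n$. This is the \emph{random $n$-dimensional order} of Winkler~\cite{Winkler}. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $N\to\infty$.

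For $n=2$, finding $a_1(X_N)$ is Ulam's problem on monotone subsequences of a random permutation. Hammersley~\cite{Hammersley} proved that $a_1(X_N)/\sqrt N$ converges. The work of Logan and Shepp~\cite{LS} and of Vershik and Kerov~\cite{VK} shows that the limit is $2$ and, combined with Greene's theorem~\cite{Greene}, gives the asymptotics of $a_k(X_N)$. The largest antichains follow the anti-diagonal (see Deuschel and Zeitouni~\cite{DZ}), in agreement with Theorems~\ref{erdos} and~\ref{mpv}.

For $n\ge3$ chains and antichains are no longer symmetric: the former lie on curves and the latter on hypersurfaces. Bollob\'as and Winkler~\cite{BW} proved that whp the longest chain in $X_N$ has $(c_n+o(1))N^{1/n}$ points, where $c_n\to e$ as $n\to\infty$; see~\cite{CEH} for non-uniform distributions. Less is known about antichains. Recall that a \emph{linear extension} of $Q$ is an order-preserving bijection $\sigma:Q\to[|Q|]$, and denote their number by $\ext(Q)$.

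\begin{theorem}[Brightwell~\cite{Brightwell}]\label{brightwell}
There is an absolute constant $C$ such that, for each fixed $n$, whp
\[
\frac{\sqrt n}{2}-C\le\frac{a_1(X_N)}{N^{1-1/n}}\le4n
\qquad\text{and}\qquad
e^{-2}\le\frac{\ext(X_N)^{1/N}}{N^{1-1/n}}\le2n .
\]
\end{theorem}

Further bounds on the number of linear extensions of two-dimensional orders are given in~\cite{BBS}. Theorem~\ref{brightwell} leaves three questions. Do the two ratios converge? How do they grow with the dimension? What do the largest antichains, and the typical linear extensions, look like? As far as we know, these questions have remained open, except for the width in dimension two. We answer all three. The answers involve a rank function other than $\sum_ix_i$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

\begin{definition}[Gaussian rank]
The \emph{Gaussian rank} of $x\in(0,1)^n$ is
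\[
r(x)=\Phi\left(\frac1{\sqrt n}\sum_{i=1}^n\Phi^{-1}(x_i)\right).
\]
We denote by $\mu_n$ the law of $(\Phi(Y_1),\ldots,\Phi(Y_n))$, where $Y$ is a centred Gaussian vector with unit variances and all correlations equal to $-1/(n-1)$.
\end{definition}

Since $\sum_iY_i=0$, the measure $\mu_n$ is carried by the middle level $\{r=1/2\}$. Our first result is the counterpart of Theorems~\ref{erdos} and~\ref{mpv}.

\begin{theorem}\label{small_k}
For every $n\ge2$ there is $w_n\in(0,\infty)$ such that the following holds whenever $1\le k=o(N^{1/n})$.
\begin{itemize}
\item[(i)] The ratio $a_k(X_N)/(kN^{1-1/n})$ tends to $w_n$ in probability.
\item[(ii)] For every continuous $\phi:[0,1]^n\to\R$ and every $\eps>0$ there is $\delta>0$ such that, whp, every $k$-Sperner set $A\subset X_N$ with $|A|\ge(1-\delta)a_k(X_N)$ satisfies
\[
\left|\frac1{|A|}\sum_{x\in A}\phi(x)-\int\phi\,d\mu_n\right|\le\eps .
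\]
\end{itemize}
\end{theorem}

The support of $\mu_n$ contains $(1,0,\ldots,0)$, so for $n\ge3$ the function $\phi(x)=|\sum_ix_i-n/2|$ has positive integral. Hence there are $\kappa,\delta>0$ such that whp $a_1(X_N\cap A^\ast_\kappa)\le(1-\delta)a_1(X_N)$. From dimension three onwards, a thin middle slab therefore loses a constant factor.

If $k/N^{1/n}\to\infty$, then whp $X_N$ is itself $k$-Sperner, by~\cite{BW}. The next theorem covers the remaining range. It extends the existence of the Logan--Shepp--Vershik--Kerov limit to all dimensions.

\begin{theorem}\label{large_k}
For every $n\ge2$ there is a continuous function $u_n:(0,\infty)\to[0,1]$ such that $a_k(X_N)/N\to u_n(\kappa)$ in probability whenever $k/N^{1/n}\to\kappa\in(0,\infty)$.
\end{theorem}

The other levels of $r$ describe the linear extensions. To our knowledge the following result is new even for $n=2$.

\begin{theorem}\label{extensions}
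For every $n\ge2$ there is $\ell_n\in(0,\infty)$ such that $\ext(X_N)^{1/N}/N^{1-1/n}\to\ell_n$ in probability. Moreover, for every $\eps\in(0,1/2)$ there is $c>0$ such that, whp, all but a fraction $e^{-cN}$ of the linear extensions $\sigma$ of $X_N$ satisfy
\[
\left|\frac{\sigma(x)}N-r(x)\right|\le\eps,\ \text{ for all }\ x\in X_N\cap[\eps,1-\eps]^n .
\]
\end{theorem}

We do not obtain closed forms for $w_n$, $\ell_n$ and $u_n$ in a fixed dimension, but we determine all three asymptotically.

\begin{theorem}\label{dimension}
As $n\to\infty$ we have
\[
w_n=\left(1+O\Big(\frac{\log n}n\Big)\right)\sqrt{\frac ne}
\qquad\text{and}\qquad
\ell_n=\left(1+O\Big(\frac{\log n}n\Big)\right)\frac{\sqrt n}{e^2}.
\]
Moreover, $u_n(\kappa/\sqrt n)\to2\Phi\big(\kappa\sqrt{\pi/(2e)}\big)-1$ for every $\kappa>0$.
\end{theorem}

\subsection{Organisation}

Theorem~\ref{small_k} is proved in Sections~\ref{sec:small} and~\ref{sec:flat}. We pass to Gaussian coordinates, cut space into tubes parallel to the diagonal, and join antichains of neighbouring tubes by reflections. The idea of joining optimal surfaces by reflections comes from Kesten's work on maximal flows~\cite{Kesten}. Sections~\ref{sec:large} and~\ref{sec:ext} derive Theorems~\ref{large_k} and~\ref{extensions} from variational principles, following the general scheme of~\cite{CKP,DZ}. In the plane, a variational principle for $a_k$ is due to Sj\"ostrand~\cite{Sjostrand}. Section~\ref{sec:dim} contains the proof of Theorem~\ref{dimension}, which uses a variant of the Kleitman--Winston algorithm~\cite{KW}. Section~\ref{sec:concl} closes with remarks and a problem.

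\section{Proof of Theorem~\ref{small_k}}\label{sec:small}

We start with tools that are used throughout. Put $\beta=1-1/n$. A finite $k$-Sperner set is a union of $k$ antichains (Mirsky's theorem), and $Q$ is a union of $a_1(Q)$ chains (Dilworth's theorem). A \emph{box} is a product of compact intervals.

Let $\X_\nu$ be a Poisson process of intensity $\nu$ on $[0,1]^n$, and let $\Pi$ be a Poisson process of intensity $1$ on $\R^n$. Under the usual coupling, whp
\begin{equation}\label{coupling}
\X_{N-N^{2/3}}\subset X_N\subset\X_{N+N^{2/3}} .
\end{equation}
Both $a_k$ and $\ext$ increase under inclusion, so it suffices to prove our laws of large numbers for $\X_\nu$, as $\nu\to\infty$. We compute expectations of sums over a Poisson process by Mecke's formula. We also use the Poincar\'e inequality (see~\cite[Theorems~4.1 and~18.7]{LP}): a square-integrable function $F$ of a Poisson process $P$ satisfies
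\begin{equation}\label{poincare}
\Var F(P)\le\E\sum_{z\in P}\big(F(P)-F(P\setminus\{z\})\big)^2 .
\end{equation}
For a bounded $\psi\ge0$, let $a(Q,\psi)$ be the maximum of $\sum_{z\in A}\psi(z)$ over antichains $A\subset Q$. Deleting a point outside a fixed optimal set does not change the optimum, so~\eqref{poincare} gives
\begin{equation}\label{variance}
\Var a_k(P)\le\E\,a_k(P),\qquad\Var a(P,\psi)\le\|\psi\|_\infty\,\E\,a(P,\psi).
\end{equation}
Finally, if $F_1,\ldots,F_q$ have variances at most $v$, then
\begin{equation}\label{maximum}
\E\max_jF_j\le\max_j\E F_j+\E\Big(\sum_j(F_j-\E F_j)^2\Big)^{1/2}\le\max_j\E F_j+\sqrt{qv}.
\end{equation}

Let $\1=(1,\ldots,1)$ and $H=\{y\in\R^n:\sum_iy_i=0\}$. Each $z\in\R^n$ has the form $y+t\1$, with $y\in H$ and $t=t(z)=\frac1n\sum_iz_i$, and we write $z=(y,t)$. Let $m$ be $\sqrt n$ times the Euclidean measure on $H$, so that $dz=dm(y)\,dt$. The function $M(y)=\max_iy_i$ is sublinear and positive on $H\setminus\{0\}$, and
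\begin{equation}\label{order}
(y,t)\le(y',t')\iff t'-t\ge M(y-y').
\end{equation}
Define $\tau(z)=\min\{t(z')-t(z):z'\in\Pi,\ z'>z\}$. The simplex $\{v\ge0:t(v)\le s\}$ has volume $(ns)^n/n!$, so $(n\tau(z))^n/n!$ is a standard exponential variable. The logarithm of such a variable has mean greater than $-1$, and $n!\ge e(n/e)^n$. Therefore
\begin{equation}\label{tau}
\E\log\tau(z)\ge-1 .
\end{equation}

Now consider the simplex
\[
\Delta=\{y\in H:\ y_1\ge y_2\ge\cdots\ge y_n\ge y_1-1\},\qquad m(\Delta)=\frac1{(n-1)!}.
\]
Let $G$ be the group generated by the reflections of $\R^n$ in the hyperplanes $z_i-z_j=l$, where $i\neq j$ and $l\in\mathbb Z$. Each $g\in G$ is a permutation of the coordinates followed by a translation along $H$, so it preserves order, volume and $t$. It is classical (see~\cite[Chapter~4]{Humphreys}) that these hyperplanes cut $H$ into the simplices $g\Delta$, one for each $g\in G$, and that each orbit in $H$ meets $\Delta$ exactly once. We shall need that
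\begin{equation}\label{folding}
M(y-y')\le M(gy-g'y'),\ \text{ for all }\ y,y'\in\Delta\ \text{ and }\ g,g'\in G .
\end{equation}
To see this, cut the segment from $g'y'$ to $gy$ into pieces that each lie in one simplex, and map each piece into $\Delta$ by an element of $G$. The images form a path from $y'$ to $y$, whose steps are the original steps with permuted coordinates. As $M$ is symmetric and sublinear, \eqref{folding} follows.

An \emph{$L$-cell} is a set $L\cdot(g\Delta\times[j,j+2])$, with $g\in G$ and $j\in\mathbb Z$. For $y,y'\in\Delta$, the coordinates of $y-y'$ sum to zero and differ from one another by at most $1$, so $M(y-y')\le1$. By~\eqref{order}, \emph{every finite antichain in the tube $L(g\Delta)\times\R$ lies in a single $L$-cell}. Let $W(L)$ be the expected width of the part of $\Pi$ in an $L$-cell, and set
\[
\omega(L)=\frac{W(L)}{m(L\Delta)},\qquad\alpha=\alpha_n=\limsup_{L\to\infty}\omega(L).
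\]
The simplex $2\Delta$ is a union of $2^{n-1}$ simplices $g\Delta$. In each of the corresponding tubes, an antichain of $2L\Delta\times[0,4L]$ lies in one of three $L$-cells. By~\eqref{variance} and~\eqref{maximum},
\[
W(2L)\le2^{n-1}\big(W(L)+\sqrt{3W(L)}\big)\le2^{n-1}\big(\sqrt{W(L)}+1\big)^2 .
\]
Hence $\sqrt{\omega(2L)}\le\sqrt{\omega(L)}+m(L\Delta)^{-1/2}$, and by iteration
\begin{equation}\label{doubling}
\sqrt{\omega(2^jL)}\le\sqrt{\omega(L)}+4\,m(L\Delta)^{-1/2},\ \text{ for all }\ j\ge0 .
\end{equation}
Since $\omega(L)\le2L$, this shows that $\omega$ is bounded. A box of volume $v$ can be mapped onto a cube by a map that preserves order and volume, and this cube fits in a translate of an $O_n(v^{1/n})$-cell. So there is $C_n$ such that
\begin{equation}\label{crude}
\E\,a_1(\Pi\cap B)\le C_nv^\beta,\ \text{ for every box $B$ of volume $v$}.
\end{equation}
In the other direction, the points $z\in\Pi\cap(L\Delta\times[0,2L])$ with $t(z)+\tau(z)>2L$ form an antichain, of expected size $m(L\Delta)\,\E\min(\tau,2L)$. By~\eqref{tau} and Jensen's inequality,
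\begin{equation}\label{alpha_lower}
1/e\le\alpha<\infty .
\end{equation}

The substitution $z_i=\Phi^{-1}(x_i)$ preserves order. It turns $\X_\nu$ into a Poisson process $\Z_\nu$ of intensity $\nu\rho$, where $\rho$ is the standard Gaussian density on $\R^n$. The reason for this choice is the identity
\[
\rho(y,t)=\rho(y,0)\,e^{-nt^2/2},
\]
which shows that all tubes are densest at the same height. The next lemma plays the role of the LYM inequality. For $\psi\ge0$ put
\[
J(\psi)=\int_H\sup_{t\in\R}\,\psi(y,t)\rho(y,t)^\beta\,dm(y).
\]

\begin{lemma}\label{lym}
If $\psi:\R^n\to[0,\infty)$ is bounded and continuous, then
\[
\limsup_{\nu\to\infty}\nu^{-\beta}\,\E\,a(\Z_\nu,\psi)\le\alpha J(\psi).
\]
\end{lemma}

\begin{proof}
The complement of $[-R,R]^n$ corresponds to a union of $2n$ boxes of volume $\Phi(-R)$ in the unit cube. By~\eqref{crude} it contributes at most $2nC_n\|\psi\|_\infty\Phi(-R)^\beta\nu^\beta$ to the expectation. As $R$ is arbitrary, we may multiply $\psi$ by a cut-off function and assume that it has compact support.

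Fix $\delta>0$. For a $\delta$-cell $C$, let $\psi_C$ and $\rho_C$ be the maxima of $\psi$ and $\rho$ on $C$. On $C$, the process $\Z_\nu$ is dominated by a Poisson process of constant intensity $\nu\rho_C$. After a dilation this gives
\[
\E\,a_1(\Z_\nu\cap C)\le W\big(\delta(\nu\rho_C)^{1/n}\big)\le(\alpha+o(1))\,m(\delta\Delta)(\nu\rho_C)^\beta .
\]
In each tube an antichain lies in a single cell, and only finitely many cells have $\psi_C>0$. By~\eqref{variance} and~\eqref{maximum}, the upper limit in the lemma is at most
\[
\alpha\sum_{g\in G}m(\delta\Delta)\max_{C\subset\delta(g\Delta)\times\R}\psi_C\rho_C^\beta .
\]
By uniform continuity, this tends to $\alpha J(\psi)$ as $\delta\to0$.
\end{proof}

For a matching lower bound we need to know that the density $\alpha$ is nearly attained by flat antichains.

\begin{lemma}\label{flat}
For every $\theta>0$ there is $b>0$ such that every compact convex set $U\subset H$ satisfies
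\[
\liminf_{\lambda\to\infty}\lambda^{1-n}\,\E\,a_1\big(\Pi\cap(\lambda U\times[0,b])\big)\ge(\alpha-\theta)\,m(U).
\]
In particular, $\omega(L)\to\alpha$ as $L\to\infty$.
\end{lemma}

We postpone the proof to Section~\ref{sec:flat} and finish the proof of Theorem~\ref{small_k}, with
\begin{equation}\label{w_n}
w_n=\alpha J(1)=\alpha\sqrt n\left(\frac n{n-1}\right)^{(n-1)/2}.
\end{equation}

The upper bound in (i) follows from $a_k\le ka_1$, Lemma~\ref{lym} and~\eqref{variance}. For the lower bound, fix $\theta\in(0,\alpha)$ and take $b$ from Lemma~\ref{flat}. Choose finitely many disjoint compact convex sets $U_j\subset H$, and numbers $0<\rho_j<\min_{y\in U_j}\rho(y,0)$, such that $\sum_j\rho_j^\beta m(U_j)\ge J(1)-\theta$. Put $h=b(\nu\min_j\rho_j)^{-1/n}$, so that $kh\to0$. For large $\nu$ we have $\rho\ge\rho_j$ on $U_j\times[0,kh]$, and points from two different sets $U_j\times[0,kh]$ are incomparable. By Lemma~\ref{flat} and a dilation,
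\[
\E\,a_1\big(\Z_\nu\cap(U_j\times[(l-1)h,lh])\big)\ge(\alpha-\theta-o(1))(\nu\rho_j)^\beta m(U_j),
\]
uniformly in $l\in[k]$. For fixed $l$, the union over $j$ of the corresponding antichains is an antichain. Hence
\[
\E\,a_k(\Z_\nu)\ge k\nu^\beta(\alpha-\theta-o(1))(J(1)-\theta),
\]
and (i) follows from~\eqref{variance}.

For (ii), regard $\phi$ as a function of $z$, and assume that $\eps<1$, $|\phi|\le1$ and $\int\phi\,d\mu_n=0$. The probability measure $J(1)^{-1}\rho(y,0)^\beta dm(y)$ is the centred Gaussian measure with covariances $\beta^{-1}(\delta_{ij}-1/n)$. It is therefore the law of $Y$, and $\int_H\phi(y,0)\rho(y,0)^\beta dm(y)=0$. For fixed $y$ and $s\to0$,
\[
\sup_t\,(1+s\phi(y,t))\,e^{-(n-1)t^2/2}=1+s\phi(y,0)+o(s),
\]
because the maximising $t$ tends to $0$. The supremum differs from $1$ by at most $|s|$, so dominated convergence gives $J(1+s\phi)=J(1)+o(s)$.

Fix $s\in(0,1)$ with $\alpha J(1\pm s\phi)<(1+\eps s/4)w_n$. By Lemma~\ref{lym}, \eqref{variance} and~\eqref{coupling}, whp every union $A$ of $k$ antichains of $X_N$ satisfies
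\[
|A|+s\Big|\sum_{x\in A}\phi(x)\Big|\le(1+\eps s/4)\,w_nkN^\beta .
\]
Let $\delta=\eps s/8$. By (i), whp the sets $A$ in (ii) have $|A|\ge(1-\eps s/4)w_nkN^\beta$. For them we obtain $|\sum_{x\in A}\phi(x)|\le\frac\eps2w_nkN^\beta\le\eps|A|$, as required.

\section{Proof of Lemma~\ref{flat}}\label{sec:flat}

A largest antichain of a cell may be far from horizontal. We show that one deterministic profile is nearly optimal, and we repeat this profile by reflections.

Fix $\eta\in(0,1)$, and let $\Delta'$ be the simplex $\Delta$ shrunk by the factor $1-\eta$ about its barycentre. There is $d>0$ such that $M(gy-g'y')\ge d$ whenever $y,y'\in\Delta'$ and $g\neq g'$. Put $\eps=\eta d/3$.

Let $\mathcal F$ be the set of functions $f:\Delta\to[0,2]$ with $f(y')-f(y)\le M(y-y')$ for all $y,y'$. By~\eqref{order}, every non-empty finite antichain $A\subset\Delta\times[0,2]$ lies on the graph of a member of $\mathcal F$, namely
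\[
f(y)=\min\Big\{2,\ \min_{(y',t')\in A}\big(t'+M(y'-y)\big)\Big\}.
\]
By the Arzel\`a--Ascoli theorem, $\mathcal F$ has a finite $\eps$-net $f_1,\ldots,f_q\in\mathcal F$ in the uniform norm. Every finite antichain in $\Delta'\times[0,2]$ therefore lies in one of the sets
\[
R_j=\{(y,t)\in\Delta'\times[0,2]:\ |t-f_j(y)|\le\eps\}.
\]
The set $\Delta'\times[0,2]$ contains a translate of a $(1-\eta)$-cell. So~\eqref{variance} and~\eqref{maximum} give
\[
W((1-\eta)L)\le\max_j\E\,a_1(\Pi\cap LR_j)+\sqrt{qW(L)} .
\]
The last term is $o(L^{n-1})$. By the definition of $\alpha$ we can fix $L$ and $R=R_j$ such that
\begin{equation}\label{profile}
\E\,a_1(\Pi\cap LR)\ge\big((1-\eta)^{n-1}\alpha-\eta\big)\,m(L\Delta).
\end{equation}
The same bound holds for each of the sets $L(gR)$, $g\in G$.

Let $c=(1-\eta)^{-1/n}$ and $T(y,t)=(cy,c(1-\eta)t)$. The linear map $T$ preserves volume and, by~\eqref{order}, it sends antichains to antichains. If $(y,t),(y',t')\in R$ and $g\neq g'$, then~\eqref{folding} and the choice of $\eps$ give
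\[
(1-\eta)(t'-t)\le(1-\eta)\big(M(y-y')+2\eps\big)\le(1-\eta)\big(M(gy-g'y')+2\eps\big)<M(gy-g'y').
\]
Thus points from two different sets $T(L(gR))$ are incomparable.

The process $T^{-1}\Pi$ has the same law as $\Pi$. Choose a largest antichain of $T^{-1}\Pi$ in each $L(gR)$, and apply $T$ to their union. The result is an antichain of $\Pi$ in $H\times[0,b]$, where $b=2cL$, and the part indexed by $g$ lies above $cL(g\Delta)$. The number of $g$ with $cL(g\Delta)\subset\lambda U$ is $(m(U)+o(1))\lambda^{n-1}/m(cL\Delta)$. By~\eqref{profile}, the lower limit in the lemma is at least
\[
c^{1-n}\big((1-\eta)^{n-1}\alpha-\eta\big)\,m(U).
\]
Taking $\eta$ small proves the first assertion. The second follows on taking $U=\Delta$.

\section{Proof of Theorem~\ref{large_k}}\label{sec:large}

In this section and the next we work with $Q_\lambda=\Pi\cap[0,\lambda]^n$, which is a dilated copy of $\X_{\lambda^n}$. For a function $f$ on $[0,1]^n$ we put $f^\lambda(z)=\lambda f(z/\lambda)$.

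Call $f$ \emph{monotone} if $x\le x'$ implies $f(x)\le f(x')$. A monotone function on $[0,1]^n$ is measurable and differentiable almost everywhere~\cite{CC}. We call it \emph{regular} if all its partial derivatives are positive almost everywhere. Notice that $f+\eta t$ is regular whenever $f$ is monotone and $\eta>0$. Spaces of functions carry the topology of pointwise convergence. By Tychonoff's theorem, the set $\M_\kappa$ of monotone functions $[0,1]^n\to[0,\kappa]$ is compact.

For $p\in[0,\infty)^n$ let
\[
\Gamma(p)=n\,(p_1\cdots p_n)^{1/n}.
\]
If all $p_i$ are positive, a \emph{$p$-box of size $s$} is a box with side lengths $s\Gamma(p)/(np_i)$. The map
\begin{equation}\label{scaling}
z\mapsto z',\qquad z_i'=np_iz_i/\Gamma(p),
\end{equation}
preserves order and volume, sends such a box to a cube of side $s$, and satisfies $p\cdot z=\Gamma(p)\,t(z')$. The following two deterministic lemmas will be used again in Section~\ref{sec:ext}.

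\begin{lemma}\label{covering}
Let $f$ be regular, let $\chi$ be integrable on $[0,1]^n$, let $\theta\in(0,1)$, and let $\eps(\cdot)$ be any positive function. Then there are a neighbourhood $\U$ of $f$ and finitely many disjoint boxes $B\subset(0,1)^n$ with the following properties.
\begin{itemize}
\item[(a)] The function $f$ is differentiable at the centre $x_B$ of $B$, with gradient $p_B\in(0,\infty)^n$, and $B$ is a $p_B$-box. We denote its size by $s_B$, the affine function tangent to $f$ at $x_B$ by $f_B$, and $\Gamma(p_B)$ by $\Gamma_B$.
\item[(b)] We have $\sum_Bs_B^n\ge1-\theta$ and $\big|\sum_Bs_B^n\chi(x_B)-\int\chi\big|\le\theta$.
\item[(c)] Every monotone $\tilde f\in\U$ satisfies $|\tilde f-f_B|\le\eps(x_B)\Gamma_Bs_B$ on each $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Almost every $x$ is a Lebesgue point of $\chi$ at which $f$ is differentiable, with gradient $p\in(0,\infty)^n$. Every small enough $p$-box $B$ centred at such an $x$ satisfies
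\[
|f-f_B|\le\delta_B:=\tfrac13\eps(x)\Gamma_Bs_B\ \text{ on }B,\qquad\Big|s_B^n\chi(x)-\int_B\chi\Big|\le\tfrac12\theta s_B^n .
\]
These boxes shrink to $x$ with a fixed shape, so Vitali's covering theorem~\cite[Chapter~IV]{Saks} gives a disjoint family of them that covers almost all of the cube. A large finite subfamily satisfies (a) and (b).

Cut each chosen $B$ into finitely many boxes on which $f_B$ oscillates by at most $\delta_B$. Let $\U$ consist of the functions that differ from $f$ by less than $\delta_B$ at the corners of these boxes, for every $B$. On any box, a monotone function lies between its values at the lowest and the highest corner. This gives (c).
\end{proof}

\begin{lemma}\label{bricks}
In Lemma~\ref{covering}, suppose that $f\in\M_\kappa$ and that $\eps(\cdot)$ is the constant $\eps=\theta/(8n)$. Fix numbers $L_B\ge1/(\eps\Gamma_B)$. Then, as $\lambda\to\infty$, each $\lambda B$ contains
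\[
\big((1-\theta)^{2n}+o(1)\big)(\lambda s_B/L_B)^n
\]
disjoint $p_B$-boxes of size $L_B$, called \emph{bricks}, with the following property. Let $h$ be defined on a subset of the union of all bricks, and suppose that $|h-f_B^\lambda|\le\eps\Gamma_BL_B$ in each $\lambda B$. Then $0\le h\le\kappa\lambda-2$, and $h(z')\ge h(z)+1$ whenever $z\le z'$ lie in different bricks.
\end{lemma}

\begin{proof}
For a $p$-box $C$ of size $s$, let $C^-$ be the concentric $p$-box of size $(1-\theta)s$. If $x\in C^-$, and $x'$ is comparable with $x$ and is not interior to $C$, then $|x_i'-x_i|\ge\theta s\Gamma(p)/(2np_i)$ for some $i$. Therefore
\begin{equation}\label{margin}
|p\cdot(x'-x)|\ge4\eps\Gamma(p)s .
\end{equation}
Tile $\lambda B^-$, apart from a boundary layer of bounded thickness, by $p_B$-boxes $C$ of size $L_B/(1-\theta)$. The bricks are the boxes $C^-$. If $z\le z'$ lie in different bricks of the same $\lambda B$, then~\eqref{margin} gives $h(z')-h(z)\ge2\eps\Gamma_BL_B\ge1$.

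Next, let $x\le x'$ with $x\in B^-$, $x'\in(B')^-$ and $B\neq B'$. The segment from $x$ to $x'$ leaves $B$ at a point $v$ and then enters $B'$ at a point $v'\ge v$. By~\eqref{margin} and (c),
\[
f_B(x)+3\eps\Gamma_Bs_B\le f(v)\le f(v')\le f_{B'}(x').
\]
In the same way, comparison with the extreme corners of $B$ shows that $3\eps\Gamma_Bs_B\le f_B\le\kappa-3\eps\Gamma_Bs_B$ on $B^-$. After dilation these margins have order $\lambda$, while $|h-f_B^\lambda|$ stays bounded. The remaining assertions follow for large $\lambda$.
\end{proof}

We turn to Theorem~\ref{large_k}. Let $\underline u(\kappa)$ and $\overline u(\kappa)$ be the lower and upper limits of $\lambda^{-n}\,\E\,a_{\lfloor\kappa\lambda\rfloor}(Q_\lambda)$. The sequence $a_k$ is non-decreasing, and $a_k/k$ is non-increasing, as one sees by discarding the smallest of $k$ antichains. Hence $\underline u$ and $\overline u$ are continuous, and they do not change if $\lfloor\kappa\lambda\rfloor$ is replaced by any $k\sim\kappa\lambda$. By~\eqref{variance}, it is enough to prove that $\underline u=\overline u$.

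Call a function $h$ \emph{steep} if $z<z'$ implies $h(z')\ge h(z)+1$. Let $S(Q,f,\delta)$ be the largest size of a set $A\subset Q$ that carries a steep function $h$ with $|h-f|\le\delta$. As in~\eqref{variance}, its variance on a Poisson process is at most its mean. For $c>0$ define
\[
\Psi_\eps(c)=\limsup_{L\to\infty}L^{-n}\,\E\,S(Q_L,ct,\eps cL),\qquad\Psi(c)=\inf_{\eps>0}\Psi_\eps(c)\in[0,1].
\]
Adding a positive multiple of $t$ preserves steepness, so $\Psi$ is non-decreasing, and hence measurable. If $C$ is a $p$-box of size $L$ and $f$ is affine with gradient $p$, then by~\eqref{scaling} the variable $S(\Pi\cap C,f,\eps\Gamma(p)L)$ has the law of $S(Q_L,\Gamma(p)t,\eps\Gamma(p)L)$. Put
\begin{equation}\label{formula}
U(\kappa)=\sup\left\{\int_{[0,1]^n}\Psi(\Gamma(\nabla f))\,dx:\ f\in\M_\kappa\text{ is regular}\right\}.
\end{equation}

\textbf{Claim}: For all $\kappa,\eta>0$ we have $U(\kappa)\le\underline u(\kappa)$ and $\overline u(\kappa)\le U(\kappa+\eta)$.

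\begin{proof}[Proof of Claim]
Let $f\in\M_\kappa$ be regular. Apply Lemmas~\ref{covering} and~\ref{bricks} with $\chi=\Psi(\Gamma(\nabla f))$, choosing each $L_B$ so that
\[
\E\,S(Q_{L_B},\Gamma_Bt,\eps\Gamma_BL_B)\ge(\Psi(\Gamma_B)-\theta)L_B^n .
\]
In each brick $C\subset\lambda B$ take a set that attains $S(\Pi\cap C,f_B^\lambda,\eps\Gamma_BL_B)$. The union of these sets carries a steep function with values in $[0,\kappa\lambda-2]$, so it is $\lfloor\kappa\lambda\rfloor$-Sperner. Thus $\underline u(\kappa)\ge(1-\theta)^{2n}(\int\chi-2\theta)$, and the first inequality follows.

For the second, let $A\subset Q_\lambda$ be $\lfloor\kappa\lambda\rfloor$-Sperner. Define $f_A\in\M_\kappa$ by letting $f_A^\lambda(z)$ be the size of the longest chain in $\{z'\in A:z'\le z\}$. Then $f_A^\lambda+\eta t$ is steep on $A$.

Given $f\in\M_\kappa$, apply Lemma~\ref{covering} to $f+\eta t$, with $\chi=\Psi(\Gamma(\nabla(f+\eta t)))$. Choose $\eps(x)$ so that $\Psi_{\eps(x)}\le\Psi+\theta$ at the point $\Gamma(\nabla(f+\eta t)(x))$. Every $A$ with $f_A+\eta t\in\U$ satisfies
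\[
|A|\le\sum_BS\big(\Pi\cap\lambda B,f_B^\lambda,\eps(x_B)\Gamma_Bs_B\lambda\big)+\Big|Q_\lambda\setminus\bigcup_B\lambda B\Big|,
\]
and whp the right-hand side is at most $(U(\kappa+\eta)+4\theta)\lambda^n$. Finitely many of the neighbourhoods $\U-\eta t$ cover $\M_\kappa$, so whp this bound holds for all $A$. Now use~\eqref{variance} and let $\theta\to0$.
\end{proof}

The Claim and the continuity of $\underline u$ give $\underline u=\overline u=U$. This proves Theorem~\ref{large_k}, with $u_n=U$.

\section{Proof of Theorem~\ref{extensions}}\label{sec:ext}

Let $V_\lambda$ be the volume, in $\R^{Q_\lambda}$, of the set of monotone functions $Q_\lambda\to[0,\lambda]$. This set splits into congruent simplices, one for each linear extension (see~\cite{Stanley}), so
\begin{equation}\label{polytope}
V_\lambda=\ext(Q_\lambda)\,\lambda^{|Q_\lambda|}/|Q_\lambda|!\,.
\end{equation}
More generally, let $|Q|=q$, and partition $Q$ into $a_1(Q)$ chains, of sizes $q_j$. By the multinomial theorem, the monotone functions from $Q$ to an interval of length $l$ have volume at most
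\begin{equation}\label{chain_bound}
\prod_jl^{q_j}/q_j!\le(l\,a_1(Q))^q/q!\,.
\end{equation}

Let $V(Q,f,\delta)$ be the volume of the convex set of monotone $h:Q\to\R$ with $|h-f|\le\delta$, where $V(\emptyset,f,\delta)=1$. For $z\in Q$ we have
\begin{equation}\label{ratio}
\frac{2\delta}{|Q|}\le\frac{V(Q,t,\delta)}{V(Q\setminus\{z\},t,\delta)}\le2\delta .
\end{equation}
Indeed, the first set projects onto the second, because one may take $h(z)$ to be the maximum of $t(z)-\delta$ and the values $h(z')$ with $z'<z$. The length of the fibres is a concave function that is at most $2\delta$. It equals $2\delta$ at the function which is $t-\delta$ below $z$ and $t+\delta$ elsewhere. Comparison with a cone gives~\eqref{ratio}.

By~\eqref{poincare} and~\eqref{ratio}, the variance of $\log V(Q_L,t,\eps L)$ is $O(L^n\log^2L)$ for fixed $\eps$. Similarly, $\Var\log V_\lambda=O(\lambda^n\log^2\lambda)$, since $1\le\ext(Q)/\ext(Q\setminus\{z\})\le|Q|$. For $\eps\in(0,1)$ define
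\[
\gamma(\eps)=\limsup_{L\to\infty}L^{-n}\,\E\log V(Q_L,t,\eps L),\qquad\gamma=\inf_\eps\gamma(\eps)=\lim_{\eps\to0}\gamma(\eps).
\]
By~\eqref{chain_bound} we have $\log V(Q_L,t,\eps L)\le3L\,a_1(Q_L)$, so $\gamma(\eps)<\infty$ by~\eqref{crude}. On the other hand,
\begin{equation}\label{noise}
t+\zeta\ \text{ is monotone on $\Pi$ whenever }\ 0\le\zeta\le\tau .
\end{equation}
Hence $V(Q_L,t,\eps L)\ge\prod_{z\in Q_L}\min(\tau(z),\eps L)$, and~\eqref{tau} gives
\begin{equation}\label{gamma_lower}
-1\le\gamma<\infty .
\end{equation}

The values of $h$ can now be rescaled as well, and this makes the variational problem explicit. If $C$ is a $p$-box of size $L$ and $f$ is affine with gradient $p$, then by~\eqref{scaling}
\begin{equation}\label{law}
\log V(\Pi\cap C,f,\eps\Gamma(p)L)\ \text{ has the law of }\ \log V(Q_L,t,\eps L)+|Q_L|\log\Gamma(p).
\end{equation}
For a monotone $f$ we are thus led to
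\[
I(f)=\int_{[0,1]^n}\log\Gamma(\nabla f)\,dx .
\]
This lies in $[-\infty,\infty)$, because $\Gamma(\nabla f)\le\sum_i\partial_if$ is integrable. We extend $r$ in any way to a member of $\M_1$.

\begin{lemma}\label{maximiser}
Every $f\in\M_1$ satisfies $I(f)\le\frac12\log n$. Equality holds if and only if $f=r$ on $(0,1)^n$.
\end{lemma}

\begin{proof}
Let $F(z)=f(\Phi(z_1),\ldots,\Phi(z_n))$ and $v=\1/\sqrt n$. Let $Z$ be a standard Gaussian vector, and put $\xi=Z\cdot v$ and $q_i=\sqrt n\,\partial_iF(Z)/\varphi(\xi)$. Since $\partial_iF=\varphi(z_i)\partial_if$ and $\E\log\varphi(Z_i)=\E\log\varphi(\xi)$, we have
\[
I(f)-\frac12\log n=\frac1n\sum_i\E\log q_i\le\frac1n\sum_i\E q_i-1=\E\,\frac{\partial_vF(Z)}{\varphi(\xi)}-1 .
\]
Condition on the projection $y$ of $Z$ to $H$, which is independent of $\xi$. The last expectation becomes $\int_\R\partial_vF(y+sv)\,ds$. This is at most $1$, because $s\mapsto F(y+sv)$ is non-decreasing with values in $[0,1]$. The inequality follows.

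If $f=r$, then every $q_i$ equals $1$ and equality holds. Conversely, equality forces $q_i=1$ almost surely. For almost every $y$, the function $s\mapsto F(y+sv)$ then has derivative $\varphi$ almost everywhere. Being non-decreasing with values in $[0,1]$, it equals $\Phi$. So $f=r$ almost everywhere. As $f$ is monotone and $r$ is continuous on $(0,1)^n$, they agree at every point of $(0,1)^n$.
\end{proof}

\begin{lemma}\label{ext_lower}
We have $\liminf_{\lambda\to\infty}\lambda^{-n}\,\E\log V_\lambda\ge\gamma+\frac12\log n$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{covering} and~\ref{bricks} with $f=r$ and $\chi=\log\Gamma(\nabla r)$. Choose $L_B$ so that $\E\log V(Q_{L_B},t,\eps L_B)\ge(\gamma-\theta)L_B^n$. Let $Q'$ be the set of points of $Q_\lambda$ that lie in bricks.

For each brick $C\subset\lambda B$, choose a monotone function on $\Pi\cap C$ within $\eps\Gamma_BL_B$ of $f_B^\lambda$. Together these form a monotone function $h:Q'\to[0,\lambda]$. Extend it to $Q_\lambda$ by letting $h(z)$ be the maximum of $0$ and the values $h(z')$ with $z'\in Q'$ and $z'\le z$. Next choose $\zeta$ with $\zeta=0$ on $Q'$ and $0\le\zeta\le\min(1,\tau)$ elsewhere. By~\eqref{noise}, for $\lambda\ge1$ the function
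\[
\frac{h+\theta(t+\zeta)}{1+2\theta}
\]
is monotone, with values in $[0,\lambda]$. Fubini's theorem gives
\[
V_\lambda\ge(1+2\theta)^{-|Q_\lambda|}\prod_B\prod_{C\subset\lambda B}V(\Pi\cap C,f_B^\lambda,\eps\Gamma_BL_B)\prod_{z\in Q_\lambda\setminus Q'}\theta\min(1,\tau(z)).
\]
For large $\lambda$ the bricks miss a part of the cube of volume $O_n(\theta\lambda^n)$. Taking logarithms and expectations, and using~\eqref{law}, we find that for small $\theta$ the lower limit is at least
\[
(1-\theta)^{2n}\sum_Bs_B^n(\gamma-\theta+\log\Gamma_B)-O_n\big(\theta\log(1/\theta)\big).
\]
By Lemma~\ref{covering}(b), this tends to $\gamma+I(r)=\gamma+\frac12\log n$ as $\theta\to0$.
\end{proof}

For $\mathcal K\subset\M_1$, let $V_\lambda(\mathcal K)$ be the outer measure of the set of restrictions to $Q_\lambda$ of the functions $f^\lambda$, $f\in\mathcal K$. Every monotone function $Q_\lambda\to[0,\lambda]$ has a monotone extension to the cube, so $V_\lambda(\M_1)=V_\lambda$.

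\begin{lemma}\label{ext_upper}
Let $\mathcal K\subset\M_1$ be closed, and let $c\in\R$ satisfy $\gamma+I(f)<c$ for every $f\in\mathcal K$. Then there is $c'<c$ such that whp $V_\lambda(\mathcal K)\le\exp(c'\lambda^n)$.
\end{lemma}

\begin{proof}
By compactness, it suffices to prove the conclusion for some neighbourhood of each $f\in\mathcal K$. By monotone convergence there is $\eta>0$ with $\gamma+I(f+\eta t)<c$. The function $\chi=\log\Gamma(\nabla(f+\eta t))$ is at least $\log\eta$, so it is integrable. Apply Lemma~\ref{covering} to $f+\eta t$ and $\chi$, with $\eps(\cdot)=\theta$. Let $\U'=(\U-\eta t)\cap\M_1$, and let $q$ be the number of points of $Q_\lambda$ outside the boxes $\lambda B$. Translation by $\eta t$ preserves volume, so Lemma~\ref{covering}(c) and~\eqref{chain_bound} give
\[
V_\lambda(\U')\le\frac{(\lambda\,a_1(Q_\lambda))^q}{q!}\prod_BV(\Pi\cap\lambda B,f_B^\lambda,\theta\Gamma_Bs_B\lambda).
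\]
Whp $q\le2\theta\lambda^n$ and $\lambda a_1(Q_\lambda)\le2w_n\lambda^n$. We bound the first factor by means of $x^q/q!\le\theta^{-q}e^{\theta x}$, and the others by~\eqref{law} and Chebyshev's inequality. For small $\theta$ we obtain, whp,
\[
\lambda^{-n}\log V_\lambda(\U')\le\sum_Bs_B^n(\gamma(\theta)+\log\Gamma_B)+O_n\big(\theta\log(1/\theta)\big).
\]
The right-hand side tends to $\gamma+I(f+\eta t)<c$ as $\theta\to0$, so a small fixed $\theta$ gives the required neighbourhood.
\end{proof}

Lemmas~\ref{maximiser}--\ref{ext_upper} and the bound on $\Var\log V_\lambda$ show that $\lambda^{-n}\log V_\lambda\to\gamma+\frac12\log n$ in probability. By~\eqref{polytope} and Stirling's formula, whp
\begin{equation}\label{ell_n}
\log\ext(\X_\nu)=\nu\big(\beta\log\nu+\log\ell_n+o(1)\big),\qquad\text{where }\ \ell_n=e^{\gamma-1}\sqrt n .
\end{equation}
Together with~\eqref{coupling}, this proves the first assertion of Theorem~\ref{extensions}.

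For the second, cut $[\eps,1-\eps]^n$ into finitely many boxes on which $r$ oscillates by at most $\eps/8$. Let $\mathcal K$ be the closed set of those $f\in\M_1$ that differ from $r$ by at least $\eps/8$ at some corner of these boxes. Every $f\in\M_1\setminus\mathcal K$ satisfies $|f-r|<\eps/4$ on $[\eps,1-\eps]^n$. By Lemmas~\ref{maximiser} and~\ref{ext_upper}, there is $c>0$ such that whp $V_\lambda(\mathcal K)\le e^{-3c\lambda^n}V_\lambda$.

Call a linear extension $\sigma$ of $Q_\lambda$ \emph{bad} if $\big|\sigma(z)/|Q_\lambda|-r(z/\lambda)\big|>\eps/2$ for some $z$ with $z/\lambda\in[\eps,1-\eps]^n$. If $h$ is uniformly distributed on the simplex of $\sigma$, then $h(z)/\lambda$ is the $\sigma(z)$-th smallest of $|Q_\lambda|$ independent uniform variables. When $|Q_\lambda|$ is large, it is within $\eps/4$ of $\sigma(z)/|Q_\lambda|$ with probability at least $1/2$. Thus at least half of the simplex of each bad $\sigma$ is counted in $V_\lambda(\mathcal K)$. So whp the bad extensions form a fraction at most $2e^{-3c\lambda^n}$ of all linear extensions.

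Finally, take $\lambda^n=N+N^{2/3}$ and use~\eqref{coupling}. Every linear extension of $X_N$ is induced by a linear extension of $\X_{\lambda^n}$, and whp the relative positions in the two differ by $O(N^{-1/3})$. Hence the extensions of $X_N$ that violate the conclusion of the theorem are no more numerous than the bad ones. By~\eqref{ell_n}, whp $\ext(\X_{\lambda^n})\le e^{cN}\ext(X_N)$. Theorem~\ref{extensions} follows.

\section{Proof of Theorem~\ref{dimension}}\label{sec:dim}

In this section $n$ is large, the constants in $O(\cdot)$ are absolute, and $\nu\to\infty$ for fixed $n$.

\subsection{The width}

By~\eqref{alpha_lower} and~\eqref{w_n}, we have to show that
\begin{equation}\label{alpha_upper}
\alpha\le e^{-1}+O(\log n/n).
\end{equation}
We do this by covering one cell efficiently with chains. Put $L=n^7$ and $D=n^{16}$. Let $\Sigma=\{v\ge0:t(v)\le s\}$, where $s$ is chosen so that $\Sigma$ has volume $D$. Thus
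\[
s=(Dn!)^{1/n}/n=e^{-1}+O(\log n/n)\le1 .
\]
Let $Q=\Pi\cap(L\Delta\times[0,2L])$, and let $G_L$ be the conjugate of $G$ by the dilation with factor $L$. For $z,z'$ in the tube $T=L\Delta\times\R$ define
\[
K(z,z')=|\{g\in G_L:gz'-z\in\Sigma\}|=|\{g\in G_L:z'-gz\in\Sigma\}| .
\]
The two numbers agree because $\Sigma$ is invariant under permutations of the coordinates. By~\eqref{order} and~\eqref{folding}, $K(z,z')>0$ implies $z\le z'$. The tubes $gT$ tile $\R^n$, so $\int_TK(z,z')\,dz'=\int_TK(z,z')\,dz=D$.

The numbers $b_i=z_i-z_{i+1}$, for $i\in[n-1]$, and $b_0=L-(z_1-z_n)$ are barycentric coordinates on $L\Delta$, with sum $L$. Call $z\in T$ \emph{good} if at most one of them is at most $2n$. For a uniform point of $L\Delta$, the joint density of two of the $b_i/L$ is at most $n^2$. So the points that are not good occupy a fraction at most $\binom n2n^2(2n/L)^2\le2n^6/L^2$ of the cell.

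Adding or subtracting a vector of $\Sigma$ changes each $b_i$ by at most $n$. The reflection in the wall $b_i=0$ reverses the sign of $b_i$, and changes each other coordinate by at most $|b_i|$. For a good $z$, therefore, the sets $z\pm\Sigma$ lie in the union of $T$ and one adjacent tube. Hence $K(z,\cdot)\le2$ and $K(\cdot,z)\le2$ almost everywhere.

Form a bipartite multigraph on two copies of $Q$, with $K(z,z')$ edges from $z$ in the first copy to $z'\neq z$ in the second. The expected number of edges is at least $D(2L-s)m(L\Delta)$. Given that $z\in Q$, its degrees $d^+(z)$ and $d^-(z)$ in the two copies have mean at most $D$. If $z$ is good, they also have variance at most $2D$. So $\E(d^\pm(z)-D)_+$ is at most $\sqrt{2D}$ for good $z$, and at most $D$ for all $z$.

Let $\mu$ be the size of a largest matching. By K\"onig's theorem some $\mu$ vertices meet all edges, so the number of edges is at most
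\[
D\mu+\sum_{z\in Q}\big((d^+(z)-D)_++(d^-(z)-D)_+\big).
\]
The matching links the points of $Q$ into $|Q|-\mu$ chains, so $a_1(Q)\le|Q|-\mu$. Taking expectations, we obtain
\[
\omega(L)\le s+4L\left(\sqrt{2/D}+2n^6/L^2\right)=s+O(1/n).
\]
By Lemma~\ref{flat} and~\eqref{doubling} we have $\sqrt\alpha\le\sqrt{\omega(L)}+4m(L\Delta)^{-1/2}$. Since $m(L\Delta)\ge n^{6(n-1)}$, this proves~\eqref{alpha_upper}.

\subsection{The function $u_n$}

Let $Z$ be a standard Gaussian vector in $\R^n$, so that $\xi=\sqrt n\,t(Z)$ is standard normal. Consider the weight
\[
\psi_0(z)=\rho(z)^{1/n}/\varphi(\sqrt n\,t(z)).
\]
We have $\psi_0\rho^\beta=(2\pi)^{-(n-1)/2}e^{-\|y\|^2/2}$ and $\rho(Z)\le e^{-\xi^2/2}$. Therefore
\begin{equation}\label{weight}
J(\psi_0)=\sqrt n,\qquad\E\log\psi_0(Z)=0,\qquad\E\,\psi_0(Z)\le\sqrt{2\pi n}.
\end{equation}
By the law of large numbers, $\rho(Z)^{1/n}\to(2\pi e)^{-1/2}$ in probability as $n\to\infty$.

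Put $s_0=\kappa\sqrt{\pi/(2e)}$, $c=\sqrt{2\pi e}\,\varphi(s_0)$ and $\psi=\min(1,c\psi_0)$. Every finite $Q$ satisfies $a_k(Q)\le\sum_{z\in Q}(1-\psi(z))+k\,a(Q,\psi)$. By Lemma~\ref{lym} and~\eqref{weight},
\[
u_n(\kappa/\sqrt n)\le\E\,(1-c\psi_0(Z))_++c\kappa\alpha .
\]
As $n\to\infty$, the first term tends to $\E(1-\varphi(s_0)/\varphi(\xi))_+=2\Phi(s_0)-1-2s_0\varphi(s_0)$. The second tends to $c\kappa/e=2s_0\varphi(s_0)$. This is the required upper bound.

For the lower bound, fix $s\in(0,s_0)$, and choose $b>(2\pi e)^{-1/2}$ with $2seb<\kappa$. The set
\[
\Omega=\{z:\ \sqrt n\,|t(z)|\le s,\ \rho(z)\le b^n\}
\]
has Gaussian measure tending to $2\Phi(s)-1$. Cut it into layers in which $t$ varies by at most $1/(eb\nu^{1/n})$. For large $\nu$, fewer than $\kappa\nu^{1/n}/\sqrt n$ layers suffice. Keep the maximal points of $\Z_\nu$ in each layer. The expected number of points above a given point in its own layer is at most $(n/e)^n/n!\le n^{-1/2}$. Hence $\liminf_nu_n(\kappa/\sqrt n)\ge2\Phi(s)-1$, and we let $s\to s_0$.

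\subsection{The number of linear extensions}

By~\eqref{gamma_lower} and~\eqref{ell_n} we have $\ell_n\ge\sqrt n/e^2$. For the upper bound, let $Q=\Z_\nu$ and $q=\lceil n\nu^{1/n}\rceil$. The number $\ext(Q)/|Q|!$ is the volume of the set of monotone functions $Q\to[0,1]$. By rounding, it is at most $q^{-|Q|}$ times the number of monotone functions $h:Q\to[q]$. We cover these functions by few products of integer intervals $[h^-(z),h^+(z)]$.

Whp $|Q|\le2\nu$, and $Q$ can be partitioned into $W\le\sqrt n\,\nu^\beta$ chains, since $w_n<\sqrt n$. Then $Wq\le n^2\nu$. Mark every $n$-th point of each chain, so that $j\le2\nu/n$ points are marked. The values of $h$ at the marked points can be chosen in at most $\binom{Wq+j}j\le\exp(O(\nu\log n/n))$ ways. Given these values, let $h^-(z)$ and $h^+(z)$ be the values at the nearest marked points weakly below and weakly above $z$ in its chain. If there is no such point, use $1$ or $q$, respectively. Then $h^-\le h\le h^+$, and
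\begin{equation}\label{potential}
\sum_{z\in Q}(h^+(z)-h^-(z))\le nWq\le n^3\nu .
\end{equation}

Now repeat the following step for as long as possible. Take the first $z$, in a fixed enumeration of $Q$, such that $h^-(z)<h^+(z)$ and at least $n^4$ points $z'>z$ have $h^-(z')<h^+(z)$. Ask whether $h(z)=h^+(z)$. If not, decrease $h^+(z)$ by $1$. If so, raise $h^-(z')$ to $h^+(z)$ for all these $z'$.

The inequalities $h^-\le h\le h^+$ persist. The sum in~\eqref{potential} drops by $1$ after a negative answer, and by at least $n^4$ after a positive one. So there are at most $n^3\nu$ answers, of which at most $\nu/n$ are positive. The final pair $(h^-,h^+)$ is determined by the marked values and the positions of the positive answers. Hence there are at most $\exp(O(\nu\log n/n))$ final pairs.

Call $A\subset Q$ \emph{sparse} if each of its points lies below fewer than $n^4$ others. For a final pair, each of the sets $\{z:h^-(z)\le i<h^+(z)\}$, $i\in[q]$, is sparse. By~\eqref{weight} we may fix $R$ so large that $\psi=\min(\psi_0,R)$ satisfies $\E\log\psi(Z)>-1/n$. Let $a^\ast$ be the maximum of $\sum_{z\in A}\psi(z)$ over sparse sets $A$. Then every final pair satisfies
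\begin{equation}\label{weighted}
\sum_{z\in Q}\psi(z)\,\frac{h^+(z)-h^-(z)+1}q\le a^\ast+\frac1q\sum_{z\in Q}\psi(z).
\end{equation}

To bound $a^\ast$, retain each point of $Q$ independently with probability $p=n^{-5}$. The retained points form a copy of $\Z_{p\nu}$. A given point of a sparse set $A$ is a maximal retained point of $A$ with probability at least $p(1-1/n)$. Hence $p(1-1/n)\E\,a^\ast\le\E\,a(\Z_{p\nu},\psi)$. By Lemma~\ref{lym}, \eqref{alpha_upper} and~\eqref{weight},
\[
\limsup_{\nu\to\infty}\nu^{-\beta}\,\E\,a^\ast\le\frac{p^{-1/n}}{1-1/n}\,\alpha\sqrt n\le\big(1+O(\log n/n)\big)\frac{\sqrt n}e .
\]
By Markov's inequality, $a^\ast\le(1+1/n)\E\,a^\ast$ with probability at least $1/(n+1)$. Whp the last term of~\eqref{weighted} is at most $3\nu^\beta/\sqrt n$, and $\prod_{z\in Q}\psi(z)\ge e^{-|Q|/n}$. Apply the inequality of arithmetic and geometric means to~\eqref{weighted}, and sum over the final pairs. With probability bounded away from $0$ as $\nu\to\infty$, we obtain
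\[
\left(\frac{\ext(Q)}{|Q|!}\right)^{1/|Q|}\le\big(1+O(\log n/n)\big)\frac{\sqrt n}e\,\nu^{-1/n}.
\]
By~\eqref{ell_n}, whp the left-hand side is $(e\ell_n+o(1))\nu^{-1/n}$. This completes the proof of Theorem~\ref{dimension}.

\section{Concluding remarks}\label{sec:concl}

The different shapes in Theorems~\ref{mpv} and~\ref{small_k} reflect different symmetries. The length of a chain changes under the maps~\eqref{scaling}, whereas the law of a Poisson process does not. This is why the geometric mean $\Gamma(\nabla f)$ appears in our variational problems, and the Gaussian rank then emerges as the equality case of Lemma~\ref{maximiser}.

Theorem~\ref{extensions} can also be read as a statement about rankings. Suppose that $n$ voters rank $N$ alternatives independently and uniformly at random. Then almost every ranking that respects all unanimous preferences is close to the one obtained by adding normal scores. For $n\ge2$ this differs from the ranking obtained by adding the ranks themselves.

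The constants $w_n$ and $\ell_n$ are explicit multiples of the local constants $\alpha$ and $e^\gamma$, by~\eqref{w_n} and~\eqref{ell_n}. The only value we know exactly is $\alpha_2=1$, which follows from~\cite{LS,VK}. Likewise, formula~\eqref{formula} reduces $u_n$ to the single function $\Psi$, but it does not describe the optimal sets. We end with this question.

\begin{problem}
Let $n\ge3$, and let $\kappa>0$ satisfy $u_n(\kappa)<1$. Do the largest $\lfloor\kappa N^{1/n}\rfloor$-Sperner subsets of $X_N$ have a deterministic limiting distribution? If so, can it be described explicitly?
\end{problem}

\end{document}
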